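\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\CVcf}{\operatorname{Conv_{c}}(\Rn,\R)}
\newcommand{\CVsf}{\operatorname{Conv_{sc}}(\Rn,\R)}
\newcommand{\Koin}{{\mathcal K}^n_{(o)}}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\oW}{\operatorname{W}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\interior}{\operatorname{int}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{dualtheorem}{Theorem 1.2*}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A Short Proof of the Classification of $\SLn$ Invariant Valuations on Super-Coercive Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

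\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Mussnig's classification of non-negative, continuous, $\SLn$ and translation invariant valuations on finite, super-coercive, convex functions. It leads directly from the Haberl--Parapatits theorem on convex bodies to functions and assumes no earlier result about valuations on functions. One clause of the original statement has to be corrected: an example shows that the term corresponding to the Euler characteristic can be negative. All other assertions are proved as originally stated.
\bigskip

{\noindent
{\bf 2020 AMS subject classification:} 52B45 (26B25, 52A20, 52A41).\\
{\bf Keywords:} valuations, super-coercive convex functions, truncation, $\SLn$ invariance, polar volume.}
\end{abstract}

\section{Introduction and Main Results}

A real-valued map $\mu$ on a family of convex bodies (non-empty, compact, convex sets) is a \emph{valuation} if
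$$\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$$
whenever all four sets belong to the family. Such maps entered geometry with Dehn's work on Hilbert's third problem. Their classification began with Blaschke \cite{blaschke}, who found that continuity and invariance under $\SLn$ and translations leave only the Euler characteristic, the volume $V_n$, and their linear combinations. On the family $\Koin$ of convex bodies in $\Rn$ having the origin as an interior point, the volume of the polar body $K^*=\{y: x\cdot y\le 1\text{ for all }x\in K\}$ is a further $\SLn$ invariant valuation. Haberl and Parapatits showed that this completes the list.

\begin{theorem}[\!\!\cite{hp}]\label{thm:hp}
Let $n\ge2$. For every continuous, $\SLn$ invariant valuation $\mu:\Koin\to\R$ there are $c_0,c_1,c_2\in\R$ such that $\mu(K)=c_0+c_1V_n(K)+c_2V_n(K^*)$ for all $K\in\Koin$.
\end{theorem}

For functions, the pointwise minimum $\wedge$ and maximum $\vee$ take the place of union and intersection. Thus a map $\oZ$ on a class of functions on $\Rn$ is a \emph{valuation} if
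$$\oZ(u\wedge v)+\oZ(u\vee v)=\oZ(u)+\oZ(v)$$
whenever all four functions belong to the class. We call $\oZ$ \emph{invariant} if it is $\SLn$ and translation invariant, that is, if $\oZ(u\circ\phi^{-1})=\oZ(u)$ whenever $\phi$ is in $\SLn$ or is a translation. We write $\CVcf$ for the class of convex $u:\Rn\to\R$ that are \emph{coercive}, meaning $u(x)\to\infty$ as $|x|\to\infty$, and $\CVsf$ for those that are \emph{super-coercive}, meaning $u(x)/|x|\to\infty$. Continuity refers to pointwise convergence of sequences. The \emph{Legendre transform} of $u$ is $u^*(y)=\sup_x\big(x\cdot y-u(x)\big)$.

Colesanti, Ludwig and Mussnig \cite{clm} carried Blaschke's theorem over to convex functions. Mussnig then obtained counterparts of Theorem~\ref{thm:hp}, first on $\CVcf$ in \cite{m1} and then on $\CVsf$ in \cite{m2}. Our subject is the latter result, \cite[Theorem 1.3]{m2}, which we prove in the following form.

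\begin{theorem}\label{thm:main}
Let $n\ge2$. A map $\oZ:\CVsf\to[0,\infty)$ is a continuous, invariant valuation precisely when it can be written as
\begin{equation}\label{eq:main}
\oZ(u)=\zeta_0(\min u)+\int_{\Rn}\zeta_1\big(u(x)\big)\d x+\int_{\Rn}\zeta_2\big(\nabla u^*(y)\cdot y-u^*(y)\big)\d y
\end{equation}
with continuous $\zeta_0:\R\to\R$ and $\zeta_1,\zeta_2:\R\to[0,\infty)$, where $\int_0^\infty t^{n-1}\zeta_1(t)\d t<\infty$ and $\zeta_2$ vanishes on $[T,\infty)$ for some $T\in\R$.
\end{theorem}

As in \cite{m2}, there is an equivalent version for \emph{dually translation invariant} maps, which are those that do not change when a linear function is added to $u$.

\begin{dualtheorem}
Let $n\ge2$. A map $\oZ:\CVsf\to[0,\infty)$ is a continuous, $\SLn$ and dually translation invariant valuation precisely when it can be written as
$$\oZ(u)=\zeta_0\big(u(0)\big)+\int_{\Rn}\zeta_1\big(u^*(y)\big)\d y+\int_{\Rn}\zeta_2\big(\nabla u(x)\cdot x-u(x)\big)\d x$$
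with $\zeta_0,\zeta_1,\zeta_2$ as in Theorem~\ref{thm:main}.
\end{dualtheorem}

\begin{remark*}
The statements in \cite{m2} differ from these in exactly one point: they also assert that $\zeta_0\ge0$. \emph{This assertion is false.} A convex body and its polar cannot both have small volume, so the two integrals in \eqref{eq:main} can outweigh a negative first term. Lemma~\ref{le:example} gives an explicit counterexample, which also applies to the main theorem of \cite{m1}.
\end{remark*}

The only earlier proof known to us is the one in \cite{m2}. It composes $\oZ$ with a sequence of piecewise linear functions built from sums of factorials, applies the classification on $\CVcf$ from \cite{m1} to each composition, and then controls the resulting sequences of densities. The classification in \cite{m1} rests in turn on Theorem~\ref{thm:hp} and on \cite{clm,clm_hess}.

We assume only Theorem~\ref{thm:hp}, the inclusion-exclusion principle for polytopes, and textbook convex analysis. The main observation is that
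$$u\mapsto\oZ(u)-\oZ(u\vee b)$$
is a valuation that depends only on the part of $u$ below the level $b$. For such valuations growth at infinity plays no role, and we classify them in Section~\ref{se:truncated}. This yields a formula for $\oZ(u)-\oZ(v)$ whenever $u=v$ outside a compact set. In Section~\ref{se:classification} the conditions on $\zeta_1$ and $\zeta_2$ are read off from that formula.

Several ideas are borrowed. The reduction to cone functions goes back to Ludwig \cite{ludwig} and was adapted to convex functions in \cite{clm,m1}. The relation between $\zeta_1$ and the values on cones is from \cite{clm}, and the use of Theorem~\ref{thm:hp} on cones is from \cite{m1}. Our proof of the reduction passes to convex bodies in $\R^{n+1}$, as in \cite{knoerr,ku}, through the Lipschitz regularization used in \cite{clm_hess,m1}. It then uses a signed decomposition into upward cones in the spirit of Lawrence \cite{lawrence}. The test functions that force $\zeta_2$ to vanish eventually and $\zeta_1$ to have a finite moment are simplified relatives of those in \cite[Lemmas 5.5 and 3.5]{m2}.

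\section{Convex Functions}

Throughout, $n\ge2$. We write $B_R$ for the closed ball of radius $R$ about the origin, $\kappa_n=V_n(B_1)$, $t_+=t\vee0$, and $\|x\|_K=\min\{s\ge0:x\in sK\}$ for $K\in\Koin$. For sequences of finite convex functions with a finite limit, pointwise convergence, locally uniform convergence and epi-convergence are the same \cite[Theorem 7.17]{rw}.

Let $u\in\CVsf$ and $l_y(x)=x\cdot y$. The convex function $u^*(y)=-\min(u-l_y)$ is finite and hence differentiable almost everywhere. Its subgradients at $y$ are the minimizers of $u-l_y$, that is, the points at which $y$ is a subgradient of $u$ \cite[Theorem 23.5]{rockafellar}. So for a.e.\ $y$ the only minimizer of $u-l_y$ is $\nabla u^*(y)$, and
$$\theta_u(y):=\nabla u^*(y)\cdot y-u^*(y)=u\big(\nabla u^*(y)\big)$$
is \emph{the value of $u$ at the minimizer of $u-l_y$}. All statements about $\theta_u$ are meant for a.e.\ $y$.

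\begin{lemma}\label{le:conv}
If $u_k\to u$ in $\CVsf$, then there is $\beta\ge0$ with $u_k(x)\ge|x|-\beta$ for all $k$ and $x$. Moreover, $\min u_k\to\min u$ and $\theta_{u_k}\to\theta_u$.
\end{lemma}
\begin{proof}
Choose $R>0$ such that $u(x)>u(0)+R$ for $|x|=R$. For large $k$ the same holds for $u_k$, and convexity gives $u_k(x)\ge u_k(0)+|x|$ for $|x|\ge R$. The $u_k$ are uniformly bounded on $B_R$, and the finitely many remaining functions are super-coercive, so $\beta$ exists. Hence the minimizers of all $u_k$ lie in one ball. By uniform convergence on that ball, $\min u_k\to\min u$, and the minimizers accumulate only at minimizers of $u$. Applying this to $u_k-l_y$ gives the last claim.
\end{proof}

\begin{lemma}\label{le:lattice}
Let $u,v\in\CVsf$ and $b\in\R$.
\begin{enumerate}
\item[(a)] If $u\wedge v$ is convex, then $\min(u\wedge v)$ and $\min(u\vee v)$ are the smaller and the larger of $\min u$ and $\min v$. Moreover, $\theta_{u\wedge v}(y),\theta_{u\vee v}(y)$ are $\theta_u(y),\theta_v(y)$ in some order.
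\item[(b)] $\theta_{u\vee b}=\theta_u\vee b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Say $\min u\le\min v=t$. Clearly a minimizer of $u$ minimizes $u\wedge v$, with the same value. The non-empty compact sets $\{u\le t\}$ and $\{v\le t\}$ have a convex union, so they meet. A common point minimizes both $v$ and $u\vee v$, with value $t$. This proves the first claim. The same argument for $u-l_y$ and $v-l_y$ proves the second.

(b) Let $x$ and $x'$ be the unique minimizers of $u-l_y$ and $(u\vee b)-l_y$. If $u(x)\ge b$, then $x'=x$. If $u(x)<b$, then $u(x')\le b$, since otherwise $x'\ne x$ would be a local, hence global, minimizer of $u-l_y$.
\end{proof}

We also use the inclusion-exclusion principle, due to Volland; see \cite[Section 6.2]{schneider}.

\begin{theorem}[\!\!\cite{volland}]\label{thm:volland}
Let $\mu$ be a real-valued valuation on the convex polytopes in $\R^d$ and put $\mu(\emptyset)=0$. If $P_1,\dots,P_m$ and their union $P$ are convex polytopes, then
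$$\mu(P)=\sum_{\emptyset\ne I\subseteq\{1,\dots,m\}}(-1)^{|I|-1}\mu\Big(\bigcap_{i\in I}P_i\Big).$$
\end{theorem}

\section{Valuations on Convex Functions}

For a triple $\zeta=(\zeta_0,\zeta_1,\zeta_2)$, the right side of \eqref{eq:main} is
$$\oZ_\zeta(u)=\zeta_0(\min u)+V_{\zeta_1}(u)+V^*_{\zeta_2}(u),$$
where $V_{\zeta_1}(u)=\int_{\Rn}\zeta_1(u)\d x$ and $V^*_{\zeta_2}(u)=\int_{\Rn}\zeta_2(\theta_u)\d y$. For $\lambda>0$ let $D_\lambda u(x)=u(x/\lambda)$. The next lemma is known from \cite{clm,m1}. We include a proof, in which the tail estimate follows \cite{clm}.

\begin{lemma}\label{le:suff}
Let $\zeta_0,\zeta_1,\zeta_2:\R\to\R$ be continuous, with $\int_0^\infty t^{n-1}|\zeta_1(t)|\d t<\infty$ and $\zeta_2=0$ on some $[T,\infty)$. Then $\oZ_\zeta$ is a continuous, invariant valuation on $\CVsf$, and
\begin{equation}\label{eq:scaling}
\oZ_\zeta(D_\lambda u)=\zeta_0(\min u)+\lambda^nV_{\zeta_1}(u)+\lambda^{-n}V^*_{\zeta_2}(u).
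\end{equation}
\end{lemma}
\begin{proof}
Let $u_k\to u$ and take $\beta$ from Lemma~\ref{le:conv}, which already shows that the first term is continuous. If $R$ is large, then for all $k$, all $r\ge R$ and all unit vectors $\omega$,
$$u_k(r\omega)\ge\frac r2\qquad\text{and}\qquad\partial_r^+u_k(r\omega)\ge\frac{u_k(r\omega)-u_k(0)}{r}\ge\frac12.$$
Substituting $t=u_k(r\omega)$ in polar coordinates gives
$$\int_{|x|\ge R}|\zeta_1(u_k)|\d x\le 2^nn\kappa_n\int_{R/2}^\infty t^{n-1}|\zeta_1(t)|\d t.$$
Since $u_k\to u$ uniformly on $B_R$, it follows that $V_{\zeta_1}$ is finite and continuous.

If $\theta_{u_k}(y)\le T$, then $y$ is a subgradient of $u_k$ at a point $x$ with $|x|\le T+\beta$, and so $|y|\le\max_{|z|\le1}u_k(x+z)-u_k(x)$. Hence the sets $\{\theta_{u_k}\le T\}$ lie in one ball. As $\theta_{u_k}\ge-\beta$ and $\theta_{u_k}\to\theta_u$, bounded convergence shows that $V^*_{\zeta_2}$ is finite and continuous.

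The valuation property holds pointwise for $\zeta_1(u)$ and follows from Lemma~\ref{le:lattice}(a) for the other two terms. Finally, $\theta_{u\circ\phi^{-1}}(y)=\theta_u(A^{\mathsf T}y)$ for every invertible affine map $\phi(x)=Ax+z$, so a change of variables gives the invariance and \eqref{eq:scaling}.
\end{proof}

The following example is not needed for the proof of Theorem~\ref{thm:main}. It shows that the correction is unavoidable.

\begin{lemma}\label{le:example}
Let $\zeta_1(t)=\zeta_2(t)=(2-t)_+$ and let $\zeta_0:\R\to[-1/n!,0]$ be continuous, zero on $[0,\infty)$, and not identically zero. Then $\oZ_\zeta$ is non-negative, but it has no representation as in Theorem~\ref{thm:main} with a non-negative first term.
\end{lemma}
\begin{proof}
By \eqref{eq:scaling}, the first term of any such representation is determined by the valuation. So we only have to show that $\oZ_\zeta(u)\ge0$, and we may assume that $m=\min u=u(0)<0$.

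Let $K=\{u\le m+1\}\in\Koin$. For $x\notin K$ and $y\in\interior K^*$, convexity gives $u(x)\ge m+\|x\|_K>u(0)+x\cdot y$. Thus $u-l_y$ attains its minimum in $K$, and $\theta_u\le1$ on $K^*$. Therefore
$$\oZ_\zeta(u)\ge-\frac1{n!}+V_n(K)+V_n(K^*).$$
Choose $x_1,\dots,x_n\in K$ so that $d=|\det(x_1,\dots,x_n)|$ is maximal. Then $V_n(K)\ge d/n!$. By Cramer's rule $K\subseteq\sum_i[-x_i,x_i]$, and the polar of this parallelepiped has volume $2^n/(n!\,d)$. Hence $V_n(K)+V_n(K^*)\ge(d+2^n/d)/n!\ge1/n!$.
\end{proof}

\begin{remark*}
Let $\zeta$ be as in Theorem~\ref{thm:main}. Taking the infimum over $\lambda$ in \eqref{eq:scaling} shows that $\oZ_\zeta\ge0$ if and only if $\zeta_0(\min u)\ge-2\big(V_{\zeta_1}(u)V^*_{\zeta_2}(u)\big)^{1/2}$ for all $u$. In particular, $\zeta_0(t)\ge0$ is forced whenever $\zeta_1$ or $\zeta_2$ vanishes on $[t,\infty)$.
\end{remark*}

\section{Truncated Valuations}\label{se:truncated}

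Fix $b\in\R$. A valuation $\oY:\CVsf\to\R$ is \emph{truncated at $b$} if $\oY(u)=0$ whenever $u\ge b$. Let $\mathcal T_b$ be the set of triples of continuous functions $\R\to\R$ that vanish on $[b,\infty)$. For $\zeta\in\mathcal T_b$, the valuation $\oZ_\zeta$ is truncated at $b$. We will show that there are no other continuous, invariant examples.

\begin{lemma}\label{le:local}
If $\oY$ is truncated at $b$, then $\oY(u)$ depends only on $u\wedge b$.
\end{lemma}
\begin{proof}
Let $u\wedge b=v\wedge b$ and put $w=u\vee v$. Then $w\wedge(u\vee b)=u$ and $w\vee(u\vee b)=w\vee b$, so the valuation property gives $\oY(u)=\oY(w)$. By symmetry, $\oY(v)=\oY(w)$.
\end{proof}

For $u\in\CVcf$, the function $\hat u=u+(u-b)_+^2$ belongs to $\CVsf$ and satisfies $\hat u\wedge b=u\wedge b$. By the lemma, $\oY(u):=\oY(\hat u)$ extends $\oY$ to $\CVcf$, and the extension still depends only on $u\wedge b$. The map $u\mapsto\hat u$ is continuous and commutes with $\vee$, $\wedge$ and affine changes of variable. So the extension is a valuation, and it inherits continuity and invariance. We use it from now on.

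\begin{lemma}\label{le:test}
For $\zeta\in\mathcal T_b$, $K\in\Koin$, $t\in\R$ and $r\ge0$,
\begin{multline}\label{eq:test}
\oZ_\zeta\big((\|\cdot\|_K-r)_++t\big)=\zeta_0(t)+\zeta_2(t)V_n(K^*)\\
+\Big(r^n\zeta_1(t)+n\int_0^\infty(r+s)^{n-1}\zeta_1(t+s)\d s\Big)V_n(K).
\end{multline}
Consequently, there are finitely many non-negative $w_j\in\CVcf$ and numbers $a_{ij}$, independent of $\zeta$ and $t$, such that
\begin{equation}\label{eq:recover}
\zeta_i(t)=\sum\nolimits_ja_{ij}\oZ_\zeta(w_j+t),\qquad i=0,1,2.
\end{equation}
\end{lemma}
\begin{proof}
Let $u=(\|\cdot\|_K-r)_++t$. Since $\zeta_1(\hat u)=\zeta_1(u)$ and $\{u\le t+s\}=(r+s)K$ for $s\ge0$, the second line of \eqref{eq:test} is $V_{\zeta_1}(\hat u)$. For $y\in\interior K^*$, the minimizer of $\hat u-l_y$ lies in $rK$, so $\theta_{\hat u}(y)=t$. On the open set $\{\hat u<b\}$ we have $\hat u=u$, and all subgradients of $u$ lie in $K^*$. So $\theta_{\hat u}\ge b$ outside $K^*$. This proves \eqref{eq:test}.

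The right side of \eqref{eq:test} is a polynomial in $r$ of degree at most $n$, in which $r^n$ has the coefficient $\zeta_1(t)V_n(K)$. Interpolation at $r=0,\dots,n$ with $K=B_1$ gives \eqref{eq:recover} for $i=1$. For $r=0$ and $K=B_\lambda$, the right side is a linear combination of $1$, $\lambda^{-n}$ and $\lambda^n$, the first two coefficients being $\zeta_0(t)$ and $\kappa_n\zeta_2(t)$. Interpolation at $\lambda=1,2,3$ gives \eqref{eq:recover} for $i=0,2$.
\end{proof}

\begin{lemma}\label{le:reduction}
Let $\oY$ be a continuous, invariant valuation truncated at $b$. If $\oY(\|\cdot\|_K+t)=0$ for all $K\in\Koin$ and $t\in\R$, then $\oY=0$.
\end{lemma}
\begin{proof}
Fix $u\in\CVsf$ with $\min u<b$, and let $L>0$ be a Lipschitz constant of $u$ on $\{u\le b\}$. Let $C=\{(x,t):t\ge L|x|\}$. For a convex body $P\subset\Rn\times\R$, the set $P+C$ is the epigraph of the function $f_P\in\CVcf$ given by
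$$f_P(x)=\min\{t+L|x-z|:(z,t)\in P\}.$$
Put $\mu(P)=\oY(f_P)$. If $P=\{(x,t):u(x)\le t\le b\}$, then $f_P=u$ on $\{u\le b\}$. Elsewhere $f_P\ge b$, since the segment from $z$ to $x$ meets $\{u=b\}$. Hence $\oY(u)=\mu(P)$, and it suffices to show that $\mu=0$.

Clearly $\mu$ is continuous. If $P\cup Q$ is convex, then every segment from $P$ to $Q$ meets $P\cap Q$, whence $(P+C)\cap(Q+C)=(P\cap Q)+C$. Thus $f_{P\cap Q}=f_P\vee f_Q$ and $f_{P\cup Q}=f_P\wedge f_Q$, so $\mu$ is a valuation.

Call the last coordinate of a point its \emph{height}, and call the point \emph{low} if its height is less than $b$. Let $S$ be a simplex, of any dimension, whose low vertices have distinct heights. We prove $\mu(S)=0$ by induction on the number $m$ of low vertices. If $m=0$, then $f_S\ge b$ and so $\mu(S)=0$.

Let $m=1$, with low vertex $(z,t)$ and other vertices $(z_j,t_j)$. Up to height $b$, the simplex $S$ agrees with the cone that it spans at $(z,t)$. The sum of this cone and $C$ is the epigraph of $\|\cdot-z\|_K+t$, where $K$ is the convex hull of $B_{1/L}$ and the points $(z_j-z)/(t_j-t)$. As $C$ contains no point of negative height, $f_S\wedge b=(\|\cdot-z\|_K+t)\wedge b$. Hence $\mu(S)=0$.

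Let $m\ge2$. Take low vertices $p,q$ with $p$ lower than $q$, and let $F$ be the set of the remaining vertices. The ray from $p$ through $q$ reaches height $b$ at a point $q'$. The simplex $\conv(p,q',F)$ is the union of $S$ and $\conv(q,q',F)$, and these two meet in $\conv(q,F)$. So
$$\mu(S)=\mu\big(\conv(p,q',F)\big)+\mu\big(\conv(q,F)\big)-\mu\big(\conv(q,q',F)\big).$$
Each simplex on the right has $m-1$ low vertices, of distinct heights. This completes the induction.

By continuity $\mu$ vanishes on all simplices. By triangulation and Theorem~\ref{thm:volland} it vanishes on all polytopes, and by continuity again on all convex bodies.
\end{proof}

\begin{lemma}\label{le:truncated}
Every continuous, invariant valuation $\oY$ truncated at $b$ equals $\oZ_\zeta$ for a unique $\zeta\in\mathcal T_b$.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eq:recover}. The map $K\mapsto\|\cdot\|_K$ is continuous and turns unions and intersections into minima and maxima. So Theorem~\ref{thm:hp} gives
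$$\oY(\|\cdot\|_K+t)=\psi_0(t)+\psi_1(t)V_n(K)+\psi_2(t)V_n(K^*),$$
and inserting $K=B_1,B_2,B_3$ shows that $(\psi_0,\psi_1,\psi_2)\in\mathcal T_b$.

Suppose first that $\psi_1$ is smooth, and let $\zeta=\big(\psi_0,\frac{(-1)^n}{n!}\psi_1^{(n)},\psi_2\big)\in\mathcal T_b$. Integration by parts gives $n\int_0^\infty s^{n-1}\zeta_1(t+s)\d s=\psi_1(t)$. By \eqref{eq:test} with $r=0$, Lemma~\ref{le:reduction} applies to $\oY-\oZ_\zeta$, and so $\oY=\oZ_\zeta$.

In general, take smooth probability densities $\rho_k$ supported in $[0,1/k]$ and put
$$\oY_k(u)=\int_\R\oY(u+s)\rho_k(s)\d s.$$
This is a continuous, invariant valuation truncated at $b$, and $\oY_k\to\oY$ pointwise. The formula also holds for $u\in\CVcf$, because $(\hat u+s)\wedge b=(u+s)\wedge b$ for $s\ge0$. For $\oY_k$, the function $\psi_1$ is therefore replaced by the smooth function $\int\psi_1(\cdot+s)\rho_k(s)\d s$. So $\oY_k=\oZ_{\zeta^k}$ with $\zeta^k\in\mathcal T_b$. By \eqref{eq:recover},
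$$\zeta_i^k(t)=\int_\R\zeta_i(t+s)\rho_k(s)\d s,\qquad\text{where }\ \zeta_i(t):=\sum\nolimits_ja_{ij}\oY(w_j+t).$$
Here $\zeta\in\mathcal T_b$, and $\zeta^k\to\zeta$ uniformly on $[\min u,\infty)$ for each $u\in\CVsf$. Since $\{u<b\}$ and $\{\theta_u<b\}$ are bounded, $\oY(u)=\lim_k\oZ_{\zeta^k}(u)=\oZ_\zeta(u)$.
\end{proof}

\section{Classification of Valuations on $\CVsf$}\label{se:classification}

In the next three lemmas, $\oZ:\CVsf\to\R$ is a continuous, invariant valuation. We put $q(x)=|x|^2$.

\begin{lemma}\label{le:difference}
There are continuous $\zeta_0,\zeta_1,\zeta_2:\R\to\R$ such that
\begin{multline}\label{eq:difference}
\oZ(u)-\oZ(v)=\zeta_0(\min u)-\zeta_0(\min v)\\
+\int_{\Rn}\big(\zeta_1(u)-\zeta_1(v)\big)\d x+\int_{\Rn}\big(\zeta_2(\theta_u)-\zeta_2(\theta_v)\big)\d y
\end{multline}
whenever $u,v\in\CVsf$ agree outside a compact set.
\end{lemma}
\begin{proof}
For each $b$, the map $\oY_b(u)=\oZ(u)-\oZ(u\vee b)$ is a continuous, invariant valuation truncated at $b$. By Lemma~\ref{le:truncated}, $\oY_b=\oZ_{\zeta^b}$ with $\zeta^b\in\mathcal T_b$. For $b\le c$ we have $\oY_b(u)=\oY_c(u)-\oY_c(u\vee b)$, so Lemma~\ref{le:lattice}(b) and uniqueness give
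$$\zeta_i^b(t)=\zeta_i^c(t)-\zeta_i^c(t\vee b).$$
Hence $\zeta_i(t):=\zeta_i^c(t)-\zeta_i^c(0)$ does not depend on $c\ge t\vee0$. It is continuous and satisfies $\zeta_i^b(t)=\zeta_i(t)-\zeta_i(t\vee b)$.

If $u=v$ outside a compact set, choose $b$ with $u\vee b=v\vee b$. Then $\oZ(u)-\oZ(v)=\oZ_{\zeta^b}(u)-\oZ_{\zeta^b}(v)$. Since also $(\min u)\vee b=(\min v)\vee b$ and $\theta_u\vee b=\theta_v\vee b$, the terms involving $\zeta_i(\cdot\vee b)$ cancel pointwise, leaving \eqref{eq:difference}.
\end{proof}

Formula \eqref{eq:difference} is unaffected if constants are added to the $\zeta_i$. We will fix these three constants one at a time.

\begin{lemma}\label{le:zeta2}
The function $\zeta_2$ is constant on some interval $[T,\infty)$.
\end{lemma}
\begin{proof}
By continuity there are $\rho,\delta>0$ such that $|\oZ(u)-\oZ(q)|\le1$ whenever $|u-q|\le\delta$ on $B_\rho$. Fix $R>\rho$ and $0<a\le\delta$. For $M$ so large that $R'=R-a/M>\rho$, let
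$$u=q+M(|\cdot|-R')_+,\qquad v=q+a+M(|\cdot|-R)_+.$$
Then $|\oZ(u)-\oZ(v)|\le2$. The two functions agree outside $B_R$ and take values in $[0,R^2+a]$ on $B_R$. So the last integral in \eqref{eq:difference} stays bounded as $M\to\infty$.

For $|y|>2R+M$ we have $\theta_u(y)=\theta_v(y)$, and for all other $y$ both values lie in $[0,R^2+a]$. For $2R<|y|<M$, the minimizers of $u-l_y$ and $v-l_y$ lie on the spheres of radii $R'$ and $R$, so that $\theta_u(y)=(R')^2$ and $\theta_v(y)=R^2+a$. Dividing the integral by $\kappa_nM^n$ and letting $M\to\infty$, we obtain $\zeta_2(R^2)=\zeta_2(R^2+a)$. Thus $\zeta_2$ is constant on $[\rho^2,\infty)$.
\end{proof}

We normalize $\zeta_2$ to vanish on $[T,\infty)$ and set
$$\oW(u)=\oZ(u)-\zeta_0(\min u)-V^*_{\zeta_2}(u).$$
By Lemma~\ref{le:suff}, $\oW$ is continuous.

\begin{lemma}\label{le:limit}
For all $u,v\in\CVsf$,
\begin{equation}\label{eq:limit}
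\oW(u)-\oW(v)=\lim_{R\to\infty}\int_{B_R}\big(\zeta_1(u)-\zeta_1(v)\big)\d x.
\end{equation}
\end{lemma}
\begin{proof}
For $R>1$ and $M>0$ let $w=(u\vee v)+M(|\cdot|-R)$. Outside $B_R$ we have $u\vee w=w=v\vee w$, so \eqref{eq:difference} gives
$$\oW(u\vee w)-\oW(v\vee w)=\int_{B_R}\big(\zeta_1(u\vee w)-\zeta_1(v\vee w)\big)\d x.$$
On $B_R$, the functions $u\vee w$ and $v\vee w$ lie between $u\wedge v$ and $u\vee v$. On each $B_r$ with $r<R$, they equal $u$ and $v$ once $M$ is large. So we can choose $M=M(R)$ such that they equal $u$ and $v$ on $B_{R-1}$ and the last integral is within $1/R$ of the one in \eqref{eq:limit}. Now let $R\to\infty$ and use the continuity of $\oW$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{le:suff} gives one direction. For the other, let $\oZ\ge0$ be a continuous, invariant valuation, with $\zeta_0,\zeta_1,\zeta_2$ and $\oW$ as above.

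\medskip\noindent\emph{Step 1: $\oW\ge0$ and $\zeta_2\ge0$.}
By \eqref{eq:limit}, the number $\oW(D_2u)-2^n\oW(u)$ does not depend on $u$. Adding $c$ to $\zeta_0$ changes it by $(2^n-1)c$, so we may normalize $\zeta_0$ to make it zero. For $\lambda=2^k$ with $k\in\mathbb Z$ we then have
$$0\le\oZ(D_\lambda u)=\zeta_0(\min u)+\lambda^n\oW(u)+\lambda^{-n}V^*_{\zeta_2}(u).$$
Letting $k\to\pm\infty$ gives $\oW\ge0$ and $V^*_{\zeta_2}\ge0$. By \eqref{eq:test} for the triple $(0,0,\zeta_2)$, this implies $\zeta_2\ge0$.

\medskip\noindent\emph{Step 2: $\zeta_1\ge0$.}
The function $p(x)=\kappa_n|x|^n$ belongs to $\CVsf$ and satisfies $V_n(\{p\le s\})=s$ for $s\ge0$. For $t\in\R$ and $m\in\N$, formula \eqref{eq:limit} therefore yields
$$\oW\big((p-m)_++t\big)-\oW(p+t)=m\zeta_1(t)-\lim_{S\to\infty}\int_{S-m}^S\zeta_1(s)\d s.$$
In particular the limit exists. We normalize $\zeta_1$ so that it is zero for $m=1$, and hence for all $m$. As $\oW\ge0$, we get $m\zeta_1(t)\ge-\oW(p+t)$ for all $m$, and so $\zeta_1(t)\ge0$.

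\medskip\noindent\emph{Step 3: $\oW=V_{\zeta_1}$.}
Let $H(S)=\int_0^S\zeta_1(s)\d s$. By the normalization, $H(S)/S\to0$ as $S\to\infty$. By \eqref{eq:limit} for $p$ and $2p$, the function $H(S)-\frac12H(2S)$ has a finite limit, so it is bounded on $[0,\infty)$ by some $A\ge0$. Iteration gives $H(S)\le2A+2^{-k}H(2^kS)$, and letting $k\to\infty$ gives $H\le2A$. Thus $V_{\zeta_1}(p)<\infty$. Now \eqref{eq:limit} shows that $V_{\zeta_1}$ is finite on $\CVsf$ and that $\oW-V_{\zeta_1}$ is constant. The constant is zero, because $D_2$ multiplies both terms by $2^n$. This proves \eqref{eq:main}.

\medskip\noindent\emph{Step 4: the moment condition.}
Suppose that $\int_0^\infty t^{n-1}\zeta_1(t)\d t=\infty$. For $k\in\N$, let $f_k$ be the convex function that equals $q$ on $B_k$ and $2k|x|-k^2$ elsewhere. Then
$$\int_{|x|\ge k}\zeta_1(f_k)\d x=\frac{n\kappa_n}{(2k)^n}\int_{k^2}^\infty(t+k^2)^{n-1}\zeta_1(t)\d t=\infty,$$
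so there is $R_k\ge k$ with $\int_{B_{R_k}}\zeta_1(f_k)\d x\ge k$. The functions $u_k=f_k+(|\cdot|-R_k)_+^2$ belong to $\CVsf$ and converge to $q$, while $\oW(u_k)\ge k$. This contradicts the continuity of $\oW$.
\hfill\qedsymbol

\subsection{Proof of Theorem 1.2*}

The Legendre transform is an involution of $\CVsf$ \cite[Theorems 11.1 and 11.8]{rw}. Since $u^*(y)=-\min(u-l_y)$, it is continuous by Lemma~\ref{le:conv}, and by Lemma~\ref{le:lattice}(a) it sends $u\wedge v$ and $u\vee v$ to $u^*\vee v^*$ and $u^*\wedge v^*$ whenever $u\wedge v$ is convex. It interchanges translations with the addition of linear functions, and $(u\circ\phi^{-1})^*=u^*\circ\phi^{\mathsf T}$ for $\phi\in\SLn$. Hence $\oZ$ is a continuous, $\SLn$ and dually translation invariant valuation if and only if $u\mapsto\oZ(u^*)$ is a continuous, invariant valuation. As $\min u^*=-u(0)$, the claim follows from Theorem~\ref{thm:main} after replacing $\zeta_0(t)$ by $\zeta_0(-t)$.
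\hfill\qedsymbol

\begin{remark*}
The order of \cite{m1} and \cite{m2} can now be reversed. The space $\CVsf$ is dense in $\CVcf$, and the right side of \eqref{eq:main}, with the last integral taken over $\{u^*<\infty\}$, is continuous on $\CVcf$ by \cite[Section 4]{m1}. So the classification on $\CVcf$, with real-valued $\zeta_0$, follows from Theorem~\ref{thm:main} by restriction.
\end{remark*}

\end{document}
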